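\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\bu}{\bullet}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{A Short Refutation of the Pach-Tardos Conjecture\\ via Residue Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pach and Tardos conjectured that an $n\times n$ 0--1 matrix avoiding a fixed acyclic pattern has at most $n\log^{O(1)} n$ 1s. Pettie and Tardos disproved this by showing that $\Ex(S_0,n),\Ex(S_1,n)\geq n2^{\sqrt{\log n}-O(\log\log n)}$, where
\[
S_0=\begin{pmatrix}\bu&&\bu&\\ \bu&&&\bu\\ &\bu&&\bu\end{pmatrix},
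\qquad\qquad
S_1=\begin{pmatrix}\bu&&&\bu\\ \bu&&\bu&\\ &\bu&&\bu\end{pmatrix}.
\]

We give a simpler proof of their theorem. Our columns are lattice points, and our rows are their residue classes modulo a run of consecutive integers. Both patterns are excluded at once by comparing four integers, with no case analysis.

\medskip

The argument is easy to vary. One variation replaces the $O(\log\log n)$ term by a constant. Another raises the coefficient of $\sqrt{\log n}$ for $S_1$ from $1$ to $\sqrt{\log 3}\approx 1.26$.
\end{abstract}

\section{Introduction}

Extremal problems on 0--1 matrices are Tur\'an problems for bipartite graphs whose two sides are ordered. They arose in geometry~\cite{Furedi90,BienstockG91}, were studied systematically by F\"uredi and Hajnal~\cite{FurediH92}, and led to the proof of the Stanley-Wilf conjecture~\cite{MarcusT04}. An unordered forest has a linear Tur\'an function, and much of the subject has been driven by the question of how far an ordered forest can exceed this.

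\subsection{Patterns and Extremal Functions}

A 0--1 matrix $A$ \emph{contains} a pattern $P$ if some submatrix of $A$, with the same dimensions as $P$, has a 1 wherever $P$ does. Otherwise $A$ is \emph{$P$-free}. The \emph{weight} $\|A\|_1$ counts the 1s of $A$, and $\Ex(P,n)$ is the largest weight of a $P$-free $n\times n$ matrix. A pattern is \emph{acyclic} if it is the bipartite adjacency matrix of a forest. We draw 1s as bullets, and logarithms are to base 2 unless marked otherwise.

\subsection{The Pach-Tardos Conjecture and Its Status}

F\"uredi and Hajnal~\cite{FurediH92} asked whether $\Ex(P,n)=O(n\log n)$ for all acyclic $P$. Pettie~\cite{Pettie11} showed that the answer is no, and Pettie and Tardos~\cite{PettieT24} showed that no fixed power of $\log n$ suffices. Both results are compatible with the following weaker statement.

\begin{conjecture}[Pach and Tardos~\cite{PachT06}]\label{conj:PT}
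Every acyclic pattern $P$ has a constant $C_P$ such that $\Ex(P,n)=O(n\log^{C_P}n)$.
\end{conjecture}

Pettie and Tardos~\cite{PettieT25} refuted Conjecture~\ref{conj:PT} with the patterns $S_0,S_1$ displayed in the abstract, each of which is a path with six edges. This is their main theorem.

\begin{restatable}[Pettie and Tardos~\cite{PettieT25}]{theorem}{mainthm}\label{thm:main}
$\Ex(S_0,n),\Ex(S_1,n)\geq n2^{\sqrt{\log n}-O(\log\log n)}$.
\end{restatable}

\subsection{New Results}

Our main contribution is a simpler proof of Theorem~\ref{thm:main}. The only earlier proof we know is the original one, which is already short, so we describe the difference precisely.

In~\cite{PettieT25} a row is a pair $(s,r)$ and a column is a pair $(c,i)$, where $s$ is an integer, $r,c$ are integer vectors, and $i$ is a 0--1 vector. They meet in a 1 when $r=c+s\cdot i$. The weight is estimated through the expected maximum coordinate of a random vector. A lemma then identifies the leading non-zero entry of the difference of two columns that share a row. The patterns are excluded by applying it to three difference vectors and distinguishing three cases for the positions and values of their leading entries. This is done for $n=2^{b^2+b}$; other $n$ need a further, routine, direct sum.

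We discard the vector $i$ and keep only the congruence $c\equiv r\pmod s$. Every column now has exactly one 1 for each modulus, so the weight is known exactly, and it only remains to count rows. The construction works directly for every $n\geq 16$. To exclude the patterns we read off one coordinate of the four columns, which makes the lemma, the vector inequalities, and the three cases unnecessary. Three ideas are retained from~\cite{PettieT25}: ordering vectors of dimension about $\sqrt{\log n}$ lexicographically, sorting the rows by a step length $s$, and looking at the first coordinate in which two columns differ.

Since the proof takes place in one coordinate, we may replace congruence by other equivalence relations on an interval. This gives two bounds that appear to be new.

\begin{theorem}\label{thm:pairs}
For all $n\geq 1$, $\Ex(S_0,n),\Ex(S_1,n)\geq n2^{\sqrt{\log n}-3}$.
\end{theorem}

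\begin{theorem}\label{thm:triples}
$\Ex(S_1,n)\geq n2^{\sqrt{\log 3\,\log n}-O(\log\log n)}$.
\end{theorem}

\subsection{Related Results}

\paragraph{Upper Bounds.} Kor\'andi, Tardos, Tomon, and Weidert~\cite{KorandiTTW19} showed that $\Ex(S_0,n)\leq n2^{O(\sqrt{\log n})}$. Gishboliner and Li~\cite{GishbolinerL26} proved that $\Ex(P,n)\leq n^{1+o(1)}$ for every acyclic $P$, and have sharpened this to $n2^{O_P(\sqrt{\log n})}$.

\paragraph{Other Patterns.} Pettie and Tardos~\cite{PettieT25} obtain arbitrarily large coefficients of $\sqrt{\log n}$ by forbidding larger patterns. They also determine the extremal functions of the alternating patterns up to constant factors. We do not revisit these results. Janzer, Janzer, Methuku, and Tardos~\cite{JanzerJMT24} build on~\cite{PettieT25} to prove lower bounds of the form $n2^{C\sqrt{\log n}}$ for edge-ordered trees.

\subsection{Organization}

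Sections~\ref{sect:construction} and~\ref{sect:refutation} contain the entire proof of Theorem~\ref{thm:main} and use no outside results. Section~\ref{sect:extensions} proves Theorems~\ref{thm:pairs} and~\ref{thm:triples}, and Section~\ref{sect:conclusion} raises two questions.

\section{Lower Bounds}

\subsection{The Residue Matrix Construction}\label{sect:construction}

Given $n\geq 16$, let
\[
b=\floor{\sqrt{\log n}},\qquad m=n^{1/b}/2,\qquad k=\floor{2^{b-1}/b}.
\]
Here $m$ is a real number, and $m\geq 2^{b-1}\geq bk$. The columns of $A$ are any $n$ integer points of the cube $[0,2m)^b$, which has $\lceil 2m\rceil^b\geq n$ of them, in lexicographic order. The rows are the residue classes $r+s\mathbb{Z}^b$ in $\mathbb{Z}^b$, where the \emph{modulus} $s$ ranges over the $k$ integers in $[m,m+k)$. They are listed by increasing modulus, with ties broken arbitrarily. An entry of $A$ is 1 if the point belongs to the class.

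\begin{lemma}\label{lem:size}
$\|A\|_1=nk$, and $A$ has at most $n$ rows.
\end{lemma}

\begin{proof}
Each point lies in exactly one class of each modulus. There are $s^b\leq m^b(1+1/b)^b<en/2^b$ classes of modulus $s$, and $k\leq 2^b/4$ moduli.
\end{proof}

\subsection{Refuting the Conjecture}\label{sect:refutation}

\mainthm*

\begin{proof}
We have $\log k=\sqrt{\log n}-O(\log\log n)$, and $A$ can be made square by adding zero rows. By Lemma~\ref{lem:size} it suffices to show that $A$ avoids both patterns.

Suppose one of them occurs on columns $c_0<c_1<c_2<c_3$, in rows with moduli $x,y,z$ as shown.
\[
S_0:\ \bordermatrix{&c_0&c_1&c_2&c_3\cr y&\bu&&\bu&\cr x&\bu&&&\bu\cr z&&\bu&&\bu}
\qquad\qquad
S_1:\ \bordermatrix{&c_0&c_1&c_2&c_3\cr x&\bu&&&\bu\cr y&\bu&&\bu&\cr z&&\bu&&\bu}
\]
Distinct classes of one modulus are disjoint, so $y\neq x<z$. Let $a_j$ be the entry of $c_j$ in the first coordinate where $c_0$ and $c_3$ differ. By the lexicographic order, all four points agree before this coordinate, and
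\[
a_0\leq a_1\leq a_2\leq a_3,\qquad a_0<a_3.
\]
Two integers in $[0,2m)$ that are congruent modulo $s\geq m$ differ by $0$ or $s$. Therefore
\[
a_3-a_0=x,\qquad a_2-a_0\in\{0,y\},\qquad a_3-a_1\in\{0,z\}.
\]
Since $a_3-a_1\leq x<z$, we get $a_1=a_3$, and hence $a_2=a_3$. But then $a_2-a_0=x\notin\{0,y\}$, a contradiction.
\end{proof}

\subsection{Extensions of Theorem~\ref{thm:main}}\label{sect:extensions}

We first record what the preceding proof needs from a single coordinate.

\begin{definition}
Let $\Sigma$ and $I$ be finite sets of integers, and let $(\Pi_s)_{s\in I}$ be partitions of $\Sigma$. Write $a\sim_s a'$ if $a,a'$ lie in the same part of $\Pi_s$. An \emph{obstruction} consists of indices $y\neq x<z$ in $I$ and elements $a_0\leq a_1\leq a_2\leq a_3$ of $\Sigma$ such that
\[
a_0<a_3,\qquad a_0\sim_x a_3,\qquad a_0\sim_y a_2,\qquad a_1\sim_z a_3.
\]
\end{definition}

\begin{lemma}\label{lem:product}
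Suppose that $|I|=k$, that each $\Pi_s$ has at most $p$ parts, and that $kp^b\leq n\leq|\Sigma|^b$ for some positive integer $b$. If there is no obstruction, then $\Ex(S_0,n),\Ex(S_1,n)\geq nk$. If there is none with $y>x$, then $\Ex(S_1,n)\geq nk$.
\end{lemma}

\begin{proof}
Take $n$ points of $\Sigma^b$, in lexicographic order, as the columns. For each $s\in I$ in increasing order, add a row for every Cartesian product of $b$ parts of $\Pi_s$. The incidence matrix has at most $n$ rows, and each column has exactly one 1 for each $s$. Given an occurrence of $S_0$ or $S_1$, the numbers $x,y,z,a_0,\ldots,a_3$ defined as in Section~\ref{sect:refutation} form an obstruction. For $S_1$ it has $y>x$.
\end{proof}

\subsubsection{Partitions into Pairs}

Congruence modulo $s$ leaves about $2(s-m)$ integers of $[0,2m)$ unpaired. This is why we used only about $m/b$ moduli, and it is the source of the $O(\log\log n)$ term. The classical round-robin pairings leave at most two elements unpaired.

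\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For $n<2^9$ the identity matrix suffices. Otherwise let $b=\floor{\sqrt{\log n}}\geq 3$, $q=\lceil n^{1/b}\rceil$, and $k=2^{b-2}$. Note that $q\geq n^{1/b}\geq 2^b$. Take $\Sigma=\{0,\ldots,q-1\}$ and $I=\{k,\ldots,2k-1\}$, and let $\Pi_s$ pair $a$ with $a'$ when $q$ divides $a+a'+s$. At most two elements are their own partners, so there are at most $p=(n^{1/b}+3)/2$ parts, and
\[
kp^b\leq \frac n4\left(1+\frac{3}{2^b}\right)^b\leq\frac n4\,e^{9/8}<n.
\]
Suppose there is an obstruction. If $a_1<a_3$, then $\sigma=a_0+a_3+x$ and $\tau=a_1+a_3+z$ are positive multiples of $q$ below $3q$, so both lie in $\{q,2q\}$. This is impossible, because $x<z<2x$ gives $\sigma<\tau<2\sigma$. Hence $a_1=a_2=a_3$. Now $\Pi_x$ and $\Pi_y$ both pair $a_0$ with $a_3$, so $q$ divides $x-y$, contradicting $0<|x-y|<q$. Lemma~\ref{lem:product} gives the lower bound $nk\geq n2^{\sqrt{\log n}-3}$.
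\end{proof}

\subsubsection{Partitions into Triples}

For $S_1$ we may use the extra inequality $y>x$, and this leaves room for parts of size three.

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
For large $n$ let $b=\floor{\sqrt{\log_3 n}}$, $m=n^{1/b}/3\geq 3^{b-1}$, and $k=\floor{3^{b-2}/b}$. Then $\log k=\sqrt{\log 3\,\log n}-O(\log\log n)$. Let $w=2h+1$ be the least odd integer that is at least $m$. Take $I=\{w,\ldots,w+k-1\}$ and $\Sigma=\{-3h-1,\ldots,3h+1\}$, and cut $\Sigma$ into three blocks $L<M<R$ of size $w$, so that $M=\{-h,\ldots,h\}$.

The parts of $\Pi_s$ are the $w$ disjoint sets
\[
\{t-s,\;-t,\;t+s\}\cap\Sigma,\qquad t\in M,
\]
together with the $2(s-w)$ remaining elements as singletons. There are at most $w+2k-2\leq m(1+1/b)=:p$ parts, and $kp^b\leq ken/3^b\leq n\leq|\Sigma|^b$. A part meets each block at most once, and any two elements $a<a'$ with $a\sim_s a'$ determine $s$:
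\begin{equation}\label{eqn:s}
s=\begin{cases}
-(a+a') & \text{if } a\in L,\ a'\in M,\\
a+a' & \text{if } a\in M,\ a'\in R,\\
(a'-a)/2 & \text{if } a\in L,\ a'\in R.
\end{cases}
\end{equation}
Suppose there is an obstruction with $y,z>x$. Since the pair $a_0,a_3$ determines $x$, we have $a_1\neq a_0$ and $a_2\neq a_3$. Thus $a_0<a_1\leq a_2<a_3$, and (\ref{eqn:s}) applies to all three related pairs.

\paragraph{Case 1: $a_0\in L$, $a_3\in M$.} Then $a_1\in L$ and $z=-(a_1+a_3)<-(a_0+a_3)=x$.

\paragraph{Case 2: $a_0\in M$, $a_3\in R$.} Then $a_2\in R$ and $y=a_0+a_2<a_0+a_3=x$.

\paragraph{Case 3: $a_0\in L$, $a_3\in R$.} If $a_2\in R$ then $y<x$, and if $a_1\in L$ then $z<x$. Otherwise $a_1,a_2\in M$, and $y+z=-(a_0+a_2)+(a_1+a_3)\leq a_3-a_0=2x$.

\medskip

Each case contradicts $y,z>x$, so $\Ex(S_1,n)\geq nk$ by Lemma~\ref{lem:product}.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

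The correct coefficient of $\sqrt{\log n}$ remains unknown for both patterns. It is at least $1$ for $S_0$ and at least $\sqrt{\log 3}$ for $S_1$. Are the two coefficients different?

Lemma~\ref{lem:product} suggests a one-dimensional route to a better bound for $S_0$. For some fixed $\epsilon>0$, does an interval of $q$ integers admit $q^{1-o(1)}$ partitions, each into at most $q/(2+\epsilon)$ parts, with no obstruction? Such a family would raise the coefficient for $S_0$ to at least $\sqrt{\log(2+\epsilon)}$.

\end{document}
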